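\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,enumitem}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rebuild}{\mathtt{rebuild}}

\title{A simple incremental algorithm for\\ maximal $k$-edge-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the maximal $3$-edge-connected subgraphs of an undirected
graph can be maintained under insertions in quadratic total time. Georgiadis, Italiano,
Kosinas and Pattanayak (2022) showed that $n$ vertex insertions and $m$ edge insertions
and queries can be processed either in $O(m\alpha(m,n)+n^2\log^2 n)$ time and $O(n)$
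space, or in $O(m\alpha(m,n)+n^2\alpha(n,n))$ time and $O(n^2)$ space. We obtain the
following.
$(1)$~A deterministic algorithm with $O(m+n^2)$ total time, $O(n)$ space and constant
query time, which implies both bounds. It is a six-line recursion on lists, and its only
nontrivial subroutine is a static linear-time computation of $3$-edge-connected
components.
$(2)$~The same bounds for every fixed $k$, by changing only that subroutine.
\end{abstract}

\section{Introduction}
An \emph{incremental} graph algorithm receives a graph one vertex or edge at a time, and
answers questions about the part that it has seen so far. In this paper the questions
concern highly connected subgraphs.

Let $G=(V,E)$ be an undirected multigraph, and write $G[S]$ for the subgraph induced by
$S\subseteq V$. Fix an integer $k\geq 1$. We call $X\subseteq V$ a \emph{small cut} of
$G$ if fewer than $k$ edges join $X$ to $V\setminus X$. Two vertices are
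\emph{$k$-edge-connected} if no small cut contains exactly one of them. By Menger's
theorem, this means that $k$ edge-disjoint paths join them. The classes of this
equivalence relation are the \emph{$k$-edge-connected components} of $G$, or
\emph{$k$-eccs}. A graph with only one $k$-ecc is \emph{$k$-edge-connected}. If $S$ is
inclusion-maximal such that $G[S]$ is $k$-edge-connected, then $G[S]$ is a \emph{maximal
$k$-edge-connected subgraph}, and we identify it with $S$. The two notions differ when
$k\geq 3$. For example, the two vertices of degree three in $K_{2,3}$ form a $3$-ecc, but
each maximal $3$-edge-connected subgraph of $K_{2,3}$ is a single vertex.

The $3$-eccs of a static graph have long been computable in linear
time~\cite{NI92,Tsin07}, and Korhonen~\cite{Kor25} extended this to every fixed $k$. The
maximal $k$-edge-connected subgraphs are found by splitting the graph into its $k$-eccs
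and recursing, which may take $\Omega(n)$ rounds. For fixed $k$, Chechik et
al.~\cite{CHILP17} gave an $\widetilde O(m\sqrt n)$-time algorithm, and Saranurak and
Yuan~\cite{SY23} reached $O(m+n^{1+o(1)})$ time.

The incremental problem was studied by Georgiadis, Italiano, Kosinas and
Pattanayak~\cite{GIKP22}. The graph is initially empty. It undergoes $n$ vertex
insertions, intermixed with $m$ operations that either insert an edge or ask whether two
vertices lie in the same maximal $k$-edge-connected subgraph. The main result
of~\cite{GIKP22}, item~$(2)$ of their overview, is a pair of deterministic algorithms for
$k=3$. One takes $O(m\alpha(m,n)+n^2\log^2 n)$ total time and $O(n)$ space. The other
takes $O(m\alpha(m,n)+n^2\alpha(n,n))$ total time and $O(n^2)$ space.

\subsection{Overview of our results}
We prove the following (Theorem~\ref{thm:main}).
\begin{enumerate}[label={(\arabic*)}]
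\item For $k=3$, the incremental problem can be solved deterministically in $O(m+n^2)$
total time and $O(n)$ space, with $O(1)$ worst-case time per query. This implies both
bounds of~\cite{GIKP22} and removes the trade-off between them.
\item The same holds for every fixed $k$. Such an extension was suggested
in~\cite{GIKP22}, conditional on suitable incremental algorithms for the $k$-eccs. We
need only a static one.
\end{enumerate}

Three ideas come from~\cite{GIKP22}. The first is to maintain the tree of the recursive
splitting into $k$-eccs. The second is that only $O(n)$ edge insertions can affect this
tree. The third is that edges move only downwards in it, so that there are $O(n^2)$ moves
in all. We prove everything that we need about these ideas, and use no lemma
of~\cite{GIKP22}.

The difference lies in how the tree is updated. In~\cite{GIKP22} the edges move one at a
time, and each move has to be served quickly. For this purpose the nodes carry dynamic
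trees of $2$-eccs and dynamic cactuses of $3$-eccs, and the changing decomposition tree
has to answer ancestor queries. This takes up Sections~3--6 of that paper, which use top
trees~\cite{AHLT05} for the first bound and the fractionally rooted trees of
La~Poutr\'e~\cite{LaP00} for the second.

Our observation is that we can afford $O(n)$ time for each of the $O(n)$ relevant
insertions, and so we can build a \emph{new} tree every time. We do this from the root
down, treating all the edges that reach a node together. The old tree tells us which
vertex sets are safe to contract, and after contracting them we call the static
algorithm. These calls cost $O(n)$ in total, plus $O(1)$ for each downward move of an
edge. No dynamic connectivity structure, ancestor structure or disjoint set union is
needed, and there is no case analysis on the cuts.

\subsection{More related work}
The $3$-eccs themselves can be maintained under insertions in almost linear total
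time~\cite{GI93,LaP00}, and these are the algorithms that~\cite{GIKP22} extends. For the
maximal $k$-edge-connected subgraphs with fixed $k$, a fully dynamic algorithm with
$\widetilde O(n\sqrt n)$ update time appears in~\cite{GIKP22}, and a decremental one with
$m^{1+o(1)}$ total time in~\cite{SY23}. We do not treat deletions.

Recomputing the answer after each relevant insertion does not give the incremental
bounds of~\cite{GIKP22}. With the plain recursion it costs $O(m+n^3)$ time. With the
algorithm of~\cite{SY23}, which rests on a fully dynamic connectivity structure, it costs
$O(m+n^{2+o(1)})$ time. We know of no other proof of those bounds. Charging work to levels
that only increase is a classical technique; see, e.g.,~\cite{ES81,HLT01}.

\subsection{Organization}
Section~\ref{sec:prelim} states the one algorithm that we cite and an elementary lemma.
Section~\ref{sec:tree} defines the decomposition tree and counts the insertions that
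affect it. Section~\ref{sec:maintain} gives the update procedure and its analysis, and
Section~\ref{sec:conclusion} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}
Throughout, $k$ is fixed and the $O$-notation hides factors that depend on it. Graphs may
have loops and parallel edges, and parallel edges count as distinct objects. We work on a
RAM and measure space in words.

\begin{theorem}[\cite{NI92,Tsin07} for $k=3$; \cite{Kor25} for every fixed $k$]
\label{thm:static}
The $k$-eccs of a graph $H$ can be computed deterministically in $O(|V(H)|+|E(H)|)$ time
and space.
\end{theorem}

For $k=3$, one depth-first search suffices~\cite{Tsin07,Tsin20}. It does not matter
whether the algorithm expects a connected simple graph. We may delete the loops,
subdivide every edge, treat each connected component separately, and restrict the answer
to the original vertices.

For a partition $\B$ of $V(H)$, let $H/\B$ be the graph obtained by contracting each
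part to one vertex. For a family $\C$ of sets, $\bigcup\C$ denotes their union. The
following facts are standard.

\begin{lemma}\label{lem:basic}
Let $H$ be a graph.
\begin{enumerate}[label={(\alph*)}]
\item Every $k$-ecc of a subgraph of $H$ lies in a $k$-ecc of $H$.
\item Let $\B$ be a partition of $V(H)$ in which every part lies in a $k$-ecc of $H$.
Then the $k$-eccs of $H$ are the sets $\bigcup\C$, where $\C$ ranges over the $k$-eccs of
$H/\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A small cut of $H$ restricts to a small cut of the subgraph.
(b) No small cut of $H$ splits a part. Thus the small cuts of $H$ are exactly the sets
$\bigcup\mathcal{X}$, where $\mathcal{X}$ is a small cut of $H/\B$. Hence a small cut
separates two vertices in $H$ if and only if a small cut separates their parts in $H/\B$.
\end{proof}

\section{The decomposition tree of the maximal $k$-edge-connected subgraphs}
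\label{sec:tree}
The nodes of the \emph{decomposition tree} $\T$ of $G$~\cite[Section~3.1]{GIKP22} are
vertex sets. The root is $V$ and has depth $0$. A node $U$ is a leaf if $G[U]$ is
$k$-edge-connected. Otherwise $U$ is \emph{internal}, and its children are the $k$-eccs
of $G[U]$. An internal node $U$ \emph{stores} the set $E_U$ of edges that join two
different children of $U$. Edges that lie inside a leaf are stored nowhere.

The leaves partition $V$, and every internal node has at least two children. So if $G$
has at most $n$ vertices, then $\T$ has fewer than $2n$ nodes and depth less than $n$.

\begin{lemma}\label{lem:tree}
The leaves of $\T$ are the maximal $k$-edge-connected subgraphs of $G$. Inserting an edge
with both endpoints in one leaf changes neither the nodes of $\T$ nor the stored edges.
\end{lemma}
\begin{proof}
Let $G[S]$ be $k$-edge-connected. If $S$ lies in an internal node, then it lies in one of
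its children, by Lemma~\ref{lem:basic}(a). So $S$ lies in a leaf. The leaves are disjoint
and induce $k$-edge-connected subgraphs, which gives the first claim.

Now insert an edge inside a leaf $S$, and let $U$ be a node. If $U$ is disjoint from $S$,
then $G[U]$ does not change. Otherwise $S\subseteq U$, and by Lemma~\ref{lem:basic}(a) the
new edge crosses no small cut of $G[U]$. In both cases $G[U]$ keeps its small cuts, and
hence its $k$-eccs.
\end{proof}

Call an edge \emph{essential} if its endpoints lie in different leaves just before it is
inserted. By Lemma~\ref{lem:tree}, all other edges can be ignored. The next bound is
Theorem~3.3 of~\cite{GIKP22}. We prove it directly, by adapting the usual induction for
graphs without highly connected subgraphs (see, e.g.,~\cite{BK15}).

\begin{lemma}\label{lem:count}
A sequence of insertions on $n\geq 1$ vertices has at most $k(n-1)$ essential edges.
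\end{lemma}
\begin{proof}
Isolated vertices do not affect which edges are essential, so assume that all vertices
are present from the start. Let $r(S)$ be the number of essential edges with both
endpoints in $S$. We show that $r(S)\leq k(|S|-1)$ for every nonempty $S$, by induction on
$|S|$. This is clear if $r(S)=0$, and in particular if $|S|=1$.

Otherwise, let $e$ be the last essential edge inserted inside $S$, and let $H$ be the
graph just before that insertion. Since $e$ is essential, $H[S]$ is not
$k$-edge-connected. So $S$ splits into nonempty sets $X$ and $Y$ that are joined by at
most $k-1$ edges of $H$. Every essential edge inside $S$, except $e$, belongs to $H$.
Therefore
\[
r(S)\leq k+r(X)+r(Y)\leq k+k(|X|-1)+k(|Y|-1)=k(|S|-1).\qedhere
\]
\end{proof}

\section{Maintaining the decomposition tree after insertions}\label{sec:maintain}

\noindent\textbf{(a) Representation}\medskip

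Each internal node $U$ has a list of its children and the list $E_U$. Each leaf has a
list of its vertices, and each vertex has a pointer to its leaf. Only essential edges
are ever stored, so by Lemma~\ref{lem:count} this takes $O(n)$ space.

\medskip\noindent\textbf{(b) Operations}\medskip

A query compares two leaf pointers. The same comparison tells whether a new edge is
essential. If it is not, we discard it.

The first vertex forms a tree with a single leaf. Any later vertex $v$ is a $k$-ecc on
its own when it arrives, so we add the leaf $\{v\}$ as a child of the root. If the root is
itself a leaf, we first put a new root above it; in this case there are no stored edges.
Thus a vertex insertion takes constant amortized time and does not change the depth at
which any edge is stored.

It remains to insert an essential edge $e$. Let $G$ and $\T$ be the graph and its tree
before the insertion, and let $G'$ and $\T'$ be those after it. We compute $\T'$ as
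$\rebuild(\{V\},\{e\})$, using Algorithm~\ref{alg:rebuild}. Then we reset the leaf
pointers and discard $\T$. Note that $e$ may be a loop of the graph $Q$ in
Line~\ref{l:quotient}; it is treated like any other edge.

\begin{algorithm}[ht]
\caption{\textsf{$\rebuild(\A,F)$, for a family $\A$ of nodes of the old tree $\T$ and an
edge set $F$}}
\label{alg:rebuild}
\DontPrintSemicolon
$\B\leftarrow\A$ with each internal node $A$ replaced by its children; add $E_A$ to $F$
for each such $A$\label{l:open}\;
$Q\leftarrow$ the graph on vertex set $\B$ in which each edge of $F$ joins the members of
$\B$ that contain its endpoints\label{l:quotient}\;
$\C_1,\dots,\C_t\leftarrow$ the $k$-eccs of $Q$\label{l:static}\;
\textbf{if} $t=1$ \textbf{then return} a new leaf $\bigcup\B$\label{l:leaf}\;
$F_i\leftarrow$ the edges of $F$ with both endpoints in $\bigcup\C_i$, for
$i=1,\dots,t$\label{l:split}\;
\textbf{return} a new node that stores $F\setminus(F_1\cup\dots\cup F_t)$ and has the
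children $\rebuild(\C_i,F_i)$, $i=1,\dots,t$\label{l:recurse}\;
\end{algorithm}

Call a pair $(\A,F)$ \emph{valid for} $U$ if $\A$ is a partition of $U$ into nodes of
$\T$, and $F$ consists of the edges of $G'[U]$ that are not edges of $G[A]$ for any
$A\in\A$. The initial pair $(\{V\},\{e\})$ is valid for $V$.

\begin{lemma}\label{lem:correct}
If $(\A,F)$ is valid for $U$, then $\rebuild(\A,F)$ returns the decomposition tree of
$G'[U]$ with its stored edges.
\end{lemma}
\begin{proof}
We use induction on $|U|$. For an internal node $A$, every edge of $G[A]$ is either in
$E_A$ or inside a child of $A$. So $(\B,F)$ is valid for $U$ after Line~\ref{l:open}, and
$Q$ equals $G'[U]/\B$ up to loops.

Every $B\in\B$ is a $k$-ecc of $G[A]$ for some $A\in\A$: either $B$ is a child of $A$, or
$B=A$ is a leaf. Since $G[A]$ is a subgraph of $G'[U]$, Lemma~\ref{lem:basic}(a) shows that
$B$ lies in a $k$-ecc of $G'[U]$. By Lemma~\ref{lem:basic}(b), the $k$-eccs of $G'[U]$ are
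the sets $U_i=\bigcup\C_i$.

If $t=1$, then $U$ is a leaf, as the procedure reports. Otherwise the children of $U$ are
$U_1,\dots,U_t$. An edge between two of them lies inside no member of $\B$, and so it
belongs to $F$. Hence Line~\ref{l:recurse} stores the right edges. Finally, $(\C_i,F_i)$ is
valid for $U_i$ and $|U_i|<|U|$, so the recursive calls return the right subtrees.
\end{proof}

\noindent\textbf{(c) Analysis}\medskip

We say that an edge is \emph{pushed} whenever Line~\ref{l:recurse} passes it to a
recursive call.

\begin{lemma}\label{lem:update}
The insertion of an essential edge can be carried out in $O(n+p)$ time and $O(n)$ space,
where $p$ is the number of pushes that it causes.
\end{lemma}
\begin{proof}
To build $Q$ we must find the member of $\B$ that contains each endpoint. We do this by
keeping all lists sorted. Before the first call, number the vertices in the order in which
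a depth-first traversal of $\T$ meets them. Every node of $\T$ is then an interval, and
we record its bounds. Represent each edge by two \emph{ends}, one for each endpoint,
keyed by the number of that endpoint. Bucket sort the ends of all stored edges and
distribute them to their nodes, so that every list $E_A$ is sorted. This preparation takes
$O(n)$ time.

Each call receives $\A$ as a sorted list of intervals and $F$ as a sorted list of ends. In
Line~\ref{l:open}, replacing nodes by their children keeps the intervals in order. The
concatenation of the lists $E_A$ is sorted, because the members of $\A$ are disjoint
intervals, and we merge it into $F$. One simultaneous scan of $\B$ and $F$ now assigns
every end to its member of $\B$, which gives $Q$. Line~\ref{l:static} uses
Theorem~\ref{thm:static}. One more scan distributes the intervals and the ends among the
lists $\C_i$ and $F_i$, preserving their order. So a call takes $O(|\B|+|F|)$ time, where
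$F$ is measured after Line~\ref{l:open}. In addition, writing out the vertices of the new
leaves takes $O(n)$ time over all calls.

An isolated vertex of $Q$ is a $k$-ecc by itself, so $|\B|\leq t+2|F|$. It therefore
suffices to sum $t$ and $|F|$ over all calls. Each call creates one node of $\T'$, which
is a leaf if $t=1$ and has $t$ children otherwise. Thus the values of $t$ sum to $O(n)$.
An edge enters $F$ at most once during the update, either as $e$ or in Line~\ref{l:open},
and it reaches a further call only by a push. By Lemma~\ref{lem:count}, the values of
$|F|$ sum to at most $k(n-1)+p$.

For the space bound, a call releases $Q$ and its own lists before it recurses. The calls
that are waiting to start have disjoint vertex sets, so their lists are disjoint and have
total size $O(n)$. The two trees and the recursion stack also take $O(n)$ space.
\end{proof}

\begin{lemma}\label{lem:push}
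Over the whole sequence of insertions, every edge is pushed fewer than $n$ times.
\end{lemma}
\begin{proof}
Let the \emph{depth} of a call be the depth of the node that it creates. In a call of
depth $d$, every internal node in $\A$ has depth $d$ in the old tree. This holds for the
first call. It passes to the recursive calls, because every internal node in $\B$ is a
child of an internal node in $\A$.

We claim that an edge that is stored at depth $d$, or belongs to $F$ in a call of depth
$d$, has been pushed exactly $d$ times so far. A new edge starts in a call of depth $0$.
By the previous paragraph, an edge stored at depth $d$ can enter $F$ only in a call of
depth $d$. That call pushes it to a call of depth $d+1$, or stores it at depth $d$ in the
new tree, or drops it for good in Line~\ref{l:leaf}. The new tree stores no edges other than
those taken from $F$ in this way, and vertex insertions do not change the depth of a
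stored edge. The claim follows by induction, and all depths are less than $n$.
\end{proof}

\begin{theorem}\label{thm:main}
For $k=3$, and more generally for every fixed $k$, there is a deterministic algorithm that
maintains the maximal $k$-edge-connected subgraphs of an initially empty undirected
multigraph. It processes any online sequence of $n$ vertex insertions and $m$ edge
insertions and queries in $O(m+n^2)$ total time and $O(n)$ space. Each query, which asks
whether two vertices lie in the same maximal $k$-edge-connected subgraph, takes $O(1)$
worst-case time.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:tree} and~\ref{lem:correct} give correctness. Vertex insertions, queries
and insertions of non-essential edges take $O(m+n)$ time in total. By
Lemma~\ref{lem:count} there are at most $k(n-1)$ essential edges. Only these are pushed, so
by Lemma~\ref{lem:push} there are fewer than $kn^2$ pushes. By Lemma~\ref{lem:update}, their
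insertions take $O(n^2)$ time in total and $O(n)$ space.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We maintained the decomposition tree by rebuilding it after every essential insertion,
with the nodes of the old tree contracted. Since the leaves are kept explicitly, we can
also list the vertices of any maximal $k$-edge-connected subgraph in time proportional to
their number. With counters that are refreshed at each rebuild, we can report its size,
or the number of these subgraphs, in constant time.

Some insertion sequences cause $\Omega(n^2)$ pushes~\cite[Section~3.2]{GIKP22}, so the
quadratic term cannot be avoided as long as the depths of the edges are maintained
explicitly. We do not know whether $O(m+n^{2-\varepsilon})$ total time is possible for some
$\varepsilon>0$, even when $k=3$.

\end{document}
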